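\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Esat}{\E^{\mathrm{sat}}}
\newcommand{\Efun}{\E^{\mathrm{fun}}}
\newcommand{\Ebi}{\E^{\mathrm{bi}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Sp}{\mathrm{Sp}}
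\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Loc}{\mathrm{Tr}^{\mathrm{loc}}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Polynomial traces and the universal property of THH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify polynomial trace functors on stable $\infty$-categories. On smooth and proper categories, the trace identity forces such a functor to be determined by its values on permutations of finite sets, and we describe exactly which values occur. On arbitrary stable $\infty$-categories, the continuous localizing traces of degree at most $n$ are equivalent to spectral Mackey functors on finite $\Z$-sets which vanish on orbits with more than $n$ elements.

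In particular, THH is the universal linear localizing trace of endofunctors, and its genuine equivariant refinement is the universal polynomial one. This answers a question of Berman.
\end{abstract}

\section{Introduction}
\noindent The linear case is contained in Sections 2--5, which use no Mackey functors.

\subsection{Background}
\noindent An exact endofunctor $F$ of a stable $\infty$-category $\C$ has a topological Hochschild homology spectrum $\THH(\C,F)$, which behaves like the trace of a matrix. Most importantly, for exact functors $u:\C\to\D$ and $v:\D\to\C$ it satisfies the \emph{trace identity} $$\THH(\C,vu)\simeq\THH(\D,uv).$$ Berman \cite{Ber} opens his study of THH with the following problem, which he leaves unanswered.

\begin{question}[Berman]\label{Q1}
How far is THH pinned down by the trace identity? Is it the universal trace of endofunctors?
\end{question}

\noindent For square matrices over $\mathbb{Q}$ there are two classical answers. A \emph{linear} function with $f(AB)=f(BA)$ is a multiple of the trace. A \emph{polynomial} function of bounded degree with this property is a polynomial in the traces of the powers $A^k$. The nonlinear case is the one that matters for algebraic K-theory, since the K-theory of endomorphisms and TR are refinements of the characteristic polynomial.

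If endofunctors are replaced by bimodules, the linear answer is known by work of Kaledin \cite{Kal}, Nikolaus \cite{Nik}, and Ramzi \cite{RamT} (see also \cite{HNS}, \cite{Ram}). One writes a bimodule as a colimit of bimodules of rank one. This does not settle Question \ref{Q1}, because bimodules of rank one are usually not functors.

In higher degree, the known results concern particular traces. Lindenstrauss and McCarthy \cite{LM} computed the Taylor tower of the K-theory of endomorphisms in terms of TR. Harpaz, Nikolaus, and Saunier \cite{HNS} have announced an extension in which K-theory is replaced by any localizing invariant. We know of no answer to the general problem, even for bimodules:

\begin{question}\label{Q2}
What is the $\infty$-category of polynomial traces?
\end{question}

\subsection{First results}
\noindent We work with pairs $(\C,F)$, where $\C$ is a small idempotent complete stable $\infty$-category, that is, a spectral category up to Morita equivalence. A morphism $(\C,F)\to(\D,G)$ is an exact functor $u$ with a natural transformation $uF\to Gu$. A \emph{trace} is a functor on pairs which vanishes on the zero category and inverts the morphisms $u:(\C,vu)\to(\D,uv)$. It is \emph{continuous} if it preserves filtered colimits in $F$, computed in bimodules. It is \emph{localizing} if it sends $F$-invariant Verdier sequences to cofiber sequences.

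\begin{theorem*}[\ref{ThmLinear}]
Let $T$ be a continuous trace of endofunctors which is exact in $F$. There is a canonical map $$T(\Sp^\omega,\id)\otimes\THH(\C,F)\to T(\C,F).$$ It is an equivalence whenever $\C$ is proper. It is an equivalence for all $(\C,F)$ if and only if $T$ is localizing.
\end{theorem*}

\noindent Not every such $T$ is localizing (Example \ref{ExNonloc}). So the trace identity determines THH on proper categories, it does not do so in general, and localization is exactly what is missing.

\subsection{Polynomial traces}
\noindent A trace has \emph{degree $\leq n$} if it is $n$-excisive in $F$. We allow traces to take values in any presentable stable $\infty$-category $\X$.

The simplest endofunctors are permutations. A finite $\Z$-set $S$, with generator $\sigma$, defines a pair $Z(S)=((\Sp^\omega)^S,\sigma)$. This is functorial on the $\infty$-category $\Span$ of finite $\Z$-sets and spans between them. Hence a trace $T$ restricts to a functor $$RT:\Span\to\X,\qquad RT(S)=T(Z(S)).$$ Let $\Poly_n(\X)$ consist of the functors $Q:\Span\to\X$ with $Q(\emptyset)=0$ whose cross effect $\crs_kQ(O_1,\ldots,O_k)$ vanishes whenever the $O_i$ are orbits with $\sum|O_i|>n$. Our first classification assumes only the trace identity and the bound on the degree.

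\begin{theorem*}[\ref{ThmSat}]
The functor $R$ is an equivalence from the $\infty$-category of traces of degree $\leq n$ on smooth and proper categories to $\Poly_n(\X)$.
\end{theorem*}

\noindent A \emph{Mackey functor} is a functor $\Span\to\X$ which preserves finite direct sums. Let $\Mack_n(\X)$ consist of those which vanish on orbits with more than $n$ elements. Our second classification makes no finiteness assumption on the categories.

\begin{theorem*}[\ref{ThmLoc}]
The functor $R$ is an equivalence from the $\infty$-category of continuous localizing traces of degree $\leq n$ to $\Mack_n(\X)$. This holds both for traces of endofunctors and for traces of bimodules.
\end{theorem*}

\noindent Write $\Sp^\Z_{\leq n}=\Mack_n(\Sp)$. Its objects are genuine $\Z$-spectra, truncated at subgroups of index $n$. For $n=1$ they are spectra, and for $n=2$ they are genuine $C_2$-spectra.

\begin{corollary*}[\ref{CorUniv}]
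There is a universal continuous localizing trace of degree $\leq n$. It takes values in $\Sp^\Z_{\leq n}$, and its geometric fixed points are $\THH(\C,F^k)$ for $1\leq k\leq n$.
\end{corollary*}

\noindent No group acts in the definition of a trace. The genuine equivariant structure which underlies trace methods is forced by the axioms, and nothing more is forced.

\subsection{Calculations}
\noindent The classification has concrete consequences, proved in Section 8:
\begin{itemize}
\item The top cross effect of a continuous localizing trace is a sum of multiples of THH, indexed by Eulerian tours.
\item There is a continuous localizing trace $\TR_n$ of degree $\leq n$ which corepresents evaluation at $(\Sp^\omega,\id)$. Its layers are $\THH(\C,F^k)_{hC_k}$, and its spectrum of natural operations is $\bigoplus_{k\leq n}\Sigma^\infty_+BC_k$.
\item Every Taylor approximation of every continuous localizing trace factors through the universal trace.
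\end{itemize}

\noindent Two reductions drive the proofs. On a proper category, the trace identity reduces the $n$th cross effect to directed graphs in which each vertex has one incoming edge, and only the disjoint unions of cycles contribute. An arbitrary category with endofunctors is a Verdier quotient of a proper one, which we build from its category of simplices.

\subsection{Organization}
\noindent Section 2 has the definitions, and Section 3 treats permutations. Section 4 exhibits products of the spectra $\THH(\C,F^k)$ as Kan extensions, which computes the maps out of them. Section 5 carries out the two reductions and settles the linear case. Section 6 computes the corresponding maps for functors on spans. Section 7 compares the two computations to prove the main theorems, and Section 8 has the applications.

\subsection{Earlier work}
\noindent The category of pairs is that of \cite{HNS}, as is the idea of making the trace identity a property. For bimodules, the case of Proposition \ref{PropMaps} in which $S$ is a point is their universal property of THH, and our proof extends theirs. Lemmas \ref{LemAuto} and \ref{LemTHH} are standard arguments; compare \cite{Kal} and \cite{HNS}.

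The appearance of genuine $\Z$-spectra in the theory of TR is not new. See Kaledin \cite{KalM}, Krause--McCandless--Nikolaus \cite{KMN}, and the genuine polygonic refinement of THH announced in \cite{HNS}. The new results are the equivalences of Theorems \ref{ThmSat} and \ref{ThmLoc} for $n\geq2$, and the linear theorem for endofunctors.

Glasman \cite{Gla} identified $n$-excisive functors of spectra with Mackey functors on finite sets and surjections, and we follow his strategy of comparing one layer at a time. Resolving a category by proper or nuclear ones is an idea of Efimov \cite{Efi}. Lemma \ref{LemRes} is a version of it which is compatible with endofunctors.

\subsection{Not included in this paper}
\noindent Berman encodes coherence by a map out of the cyclic bar construction of the category of spectral categories. We use the formulation of \cite{HNS}, which includes functoriality in all exact functors, and we do not compare the two. We also do not impose invariance under the circle, which is why our answer involves $\Z$-spectra rather than cyclotomic spectra. Traces which are not polynomial are not classified here, and Example \ref{ExNK} shows that permutations do not determine them.

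\subsection{Notation}
\noindent From now on, categories are $\infty$-categories. The letters $\A,\B,\C,\D$ denote small idempotent complete stable categories, and $\C/\A$ is the idempotent completion of the Verdier quotient. We write $\map$ for mapping spectra. A category is \emph{proper} if its mapping spectra are finite, and \emph{saturated} if it is smooth and proper.

An exact functor $u$ and its extension to Ind-objects have the same name, and $u^R$ is the right adjoint of the extension. For a small category $J$, let $\Sp[J]$ be the compact objects of $\Fun(J^\op,\Sp)$. Exact functors $\Sp[J]\to\C$ are the same as functors $J\to\C$.

We fix a presentable stable category $\X$. If $\Theta$ is a functor to spectra and $T$ is a functor to $\X$ with the same source, then $\Nat(\Theta,T)\in\X$ is defined by $\map(X,\Nat(\Theta,T))\simeq\map(X\otimes\Theta,T)$. Functor categories with large source are formed in a larger universe.

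\section{Traces}
\noindent A \emph{bimodule} on $\C$ is a colimit-preserving endofunctor $M$ of $\Ind(\C)$. We write $M(x,y)=\map(x,My)$. Exact endofunctors of $\C$ are the bimodules which preserve compact objects.

The category of bimodules is compactly generated by the \emph{rank one} bimodules $x\otimes\map(y,-)$, for $x,y\in\C$. If $\C$ is proper, these are exact endofunctors, and so every compact bimodule is one. If $\C$ is saturated, then conversely every exact endofunctor is a compact bimodule (\cite{BGT} Section 3).

As in \cite{HNS}, let $\Ebi$ be the category of pairs $(\C,M)$. A morphism $(\C,M)\to(\D,N)$ is an exact functor $u$ with a map $uM\to Nu$. The functor $(\C,M)\mapsto\C$ is a cartesian fibration, with pullback $N\mapsto u^RNu$. Direct sums of pairs are both products and coproducts. There are full subcategories $$\Esat\subseteq\Efun\subseteq\Ebi,$$ where $\Efun$ requires $M$ to be an exact endofunctor, and $\Esat$ also requires $\C$ to be saturated. The letter $\E$ denotes any one of the three. We put $\one=(\Sp^\omega,\id)$.

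Exact functors $u:\C\to\D$ and $v:\D\to\C$ determine a \emph{trace map} $$\tau(u,v):(\C,vu)\to(\D,uv),$$ given by $u$ and the identity of $uvu$. It is natural in $v$.

If $\A\subseteq\C$ is thick and $M$ preserves $\Ind(\A)$, then $M$ restricts to $\A$ and descends to $\C/\A$. This gives a \emph{localization sequence} $$(\A,M)\to(\C,M)\to(\C/\A,M),$$ natural in $M$, whose composite factors canonically through $(0,0)$.

\begin{definition}
Let $T:\E\to\X$ be a functor with $T(0,0)=0$. We say that $T$:
\begin{itemize}
\item is a \emph{trace} if it inverts the trace maps in $\E$;
\item is \emph{localizing} if it sends the localization sequences in $\E$ to cofiber sequences;
\item is \emph{continuous} if $T(\C,-)$ preserves each filtered colimit of bimodules whose terms and colimit lie in $\E$;
\item has \emph{degree $\leq n$} if each $T(\C,-)$ is $n$-excisive.
\end{itemize}
Let $\Tr_n(\E)$ be the category of continuous traces of degree $\leq n$, and let $\Loc_n(\E)$ be the full subcategory of localizing ones.
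\end{definition}

\noindent Both categories are stable and closed under pointwise colimits. On $\Esat$ continuity is automatic, because all bimodules involved are compact. Hence $\Tr_n(\Esat)$ is also closed under pointwise limits.

Taking $\D=0$ in the trace identity gives $T(\C,0)=0$. In particular $\Tr_0(\E)=0$. There is a partial converse.

\begin{lemma}\label{LemAuto}
A localizing functor $T$ with $T(\C,0)=0$ for all $\C$ is a trace.
\end{lemma}

\begin{proof}
Given $u$ and $v$, let $\B$ be the category of triples $(c,d,uc\to d)$. Define $j:\C\to\B$ by $j(c)=(c,uc,\id)$, and let $p:\B\to\D$ be the projection. The functor $j$ is fully faithful, $p$ is a Verdier quotient, and $\tau(u,v)$ is the composite $$(\C,vu)\xrightarrow{j}(\B,jvp)\xrightarrow{p}(\D,uv).$$ The endofunctor $jvp$ is zero on $\B/\C$ and on $\ker(p)$, so $T$ inverts both maps.
\end{proof}

\noindent Let $G$ be a functor from a semiadditive category to $\X$. Its \emph{cross effect} $\crs_kG(c_1,\ldots,c_k)$ is the total fiber of the cube formed by the objects $G(\bigoplus_{i\in U}c_i)$ and the projections. It vanishes if some $c_i$ is zero. The object $G(c_1\oplus\cdots\oplus c_k)$ splits naturally as the sum of the cross effects of all subfamilies.

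When the source is stable, we use three facts from \cite{HA} 6.1.3 and 6.1.4:
\begin{enumerate}
\item[(a)] If $G$ is $n$-excisive, then $\crs_nG$ is exact in each variable.
\item[(b)] An $n$-excisive $G$ is $(n-1)$-excisive if and only if $\crs_nG=0$.
\item[(c)] If a functor of $n$ variables is exact in each, its diagonal is $n$-excisive.
\end{enumerate}

\noindent A functor $T$ on $\E$ has two kinds of cross effect. We write $\crs_nT(\C;M_1,\ldots,M_n)$ for that of $T(\C,-)$, and $\crs^\oplus_kT(c_1,\ldots,c_k)$ for the one formed with direct sums of pairs. A localizing $T$ preserves direct sums of pairs, so $\crs_k^\oplus T=0$ for $k\geq2$.

\section{Permutations}
\noindent All $\Z$-sets are finite, and $\sigma$ denotes the action of the generator. For a $\Z$-set $S$ and a pair $c=(\C,M)$, define $$S\otimes c=\Big(\C^S,\bigoplus_{s\in S}e_s\Big),$$ where $e_s$ applies $M$ to the $s$th summand and places the result in the summand $\sigma s$. Put $Z(S)=S\otimes\one$.

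If $S$ has orbits $O_1,\ldots,O_k$ and $T:\E\to\X$ is any functor, define $$D_ST(c)=\crs^\oplus_kT(O_1\otimes c,\ldots,O_k\otimes c),\qquad T\langle S\rangle=D_ST(\one).$$ Thus $T\langle S\rangle$ is the summand of $T(Z(S))$ which involves every orbit. The group $\Aut(S)$ acts on it. The operations $D_S$ commute with limits and colimits.

\begin{lemma}\label{LemAdj}
There is an equivalence $\map(T,D_ST')\simeq\map(D_ST,T')$.
\end{lemma}

\begin{proof}
A morphism $S\otimes(\C,M)\to(\D,N)$ is a family of exact functors $u_s:\C\to\D$ with maps $u_{\sigma s}M\to Nu_s$. So is a morphism $(\C,M)\to S\otimes(\D,N)$. Hence $S\otimes-$ is adjoint to itself, and $$\map(T,T'(S\otimes-))\simeq\map(T(S\otimes-),T').$$ Let $\epsilon_O$ be the idempotent of $S\otimes-$ which kills the orbit $O$. The adjunction carries $\epsilon_O$ to itself, since on both sides it replaces $u_s$ by zero for $s\in O$. Finally, $D_ST$ is the summand of $T(S\otimes-)$ cut out by $\prod_O(1-T(\epsilon_O))$.
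\end{proof}

\noindent The trace identity lets us delete a summand on which an endofunctor vanishes. Suppose $\B=\B'\oplus\B''$ and $G$ is zero on $\B''$. Then $G=vp$, where $p:\B\to\B'$ is the projection. So every trace inverts
\begin{equation}\label{EqSink}
\tau(p,v):(\B,G)\to(\B',pG|_{\B'}).
\end{equation}

\begin{lemma}\label{LemCycle}
Let $T$ be a trace and $c=(\C,F)$ a pair with $F$ an exact endofunctor. As summands of $T(S\otimes c)$, we have $$D_ST(c)\simeq\crs_{|S|}T(\C^S;(e_s)_{s\in S}).$$ In particular, $D_ST(c)=0$ if $T$ has degree $<|S|$.
\end{lemma}

\begin{proof}
For $U\subseteq S$, let $U^\circ$ be the union of the orbits contained in $U$. The projections $$\Big(\C^S,\bigoplus_{s\in U}e_s\Big)\to U^\circ\otimes c$$ form a map of cubes indexed by $U$. The trace $T$ inverts each of them. Indeed, an orbit not contained in $U$ can be deleted by repeated use of \eqref{EqSink}, starting at an element outside $U$ and moving backwards along $\sigma$.

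It remains to find the total fiber of $U\mapsto T(U^\circ\otimes c)$. In the directions of one orbit $O$, this cube depends only on whether $O\subseteq U$. So its total fiber in those directions is the fiber of the single map which removes $O$. Doing this for each orbit gives $D_ST(c)$.
\end{proof}

\section{THH as a Kan extension}
\noindent We use the description $\THH(\C,M)=\int^{x\in\C}M(x,x)$ from \cite{HNS}. For $Y\in\Ind(\C)$ and a colimit-preserving $N:\Ind(\C)\to\Sp$, we have
\begin{equation}\label{EqYoneda}
\int^{x\in\C}\map(x,Y)\otimes N(x)\simeq N(Y).
\end{equation}
For compact $Y$ this is the co-Yoneda lemma combined with the formula $\map(x,Y)\simeq\colim_k\Omega^k\Sigma^\infty\Map(x,\Sigma^kY)$. Both sides preserve filtered colimits in $Y$.

\begin{lemma}\label{LemTHH}
THH is a continuous localizing trace of degree $\leq1$.
\end{lemma}

\begin{proof}
The functor $\THH(\C,-)$ preserves colimits. We claim that $$\THH(\C,vu)\to\THH(\D,uv)$$ is an equivalence for every exact $u$ and every colimit-preserving $v:\Ind(\D)\to\Ind(\C)$. Both sides preserve colimits in $v$, so we may take $v=x\otimes\map(y,-)$. Then both sides are $\map(y,ux)$ by \eqref{EqYoneda}.

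For a localization sequence with inclusion $i$ and quotient $\pi$, apply $\THH(\C,-)$ to the cofiber sequence $ii^RM\to M\to\pi^R\pi M$. The claim, for $u=i$ and $u=\pi$, identifies the result with THH of the localization sequence.
\end{proof}

\noindent Fix a nonempty $\Z$-set $S$. For a family of finite spectra $V=(V_s)_{s\in S}$, let $$Z(S,V)=\Big((\Sp^\omega)^S,\bigoplus_sV_s\otimes e_s\Big),\qquad w(V)=\bigotimes_sV_s.$$ Given also $J=(J_s)\in\Delta^S$, let $q:\Sp[\coprod J_s]\to(\Sp^\omega)^S$ be induced by $\coprod J_s\to S$. Define $$I(J,V)\to Z(S,V)$$ to be the cartesian lift of $q$. The bimodule of $I(J,V)$ is constant with value $V_s$ on $J_{\sigma s}^\op\times J_s$, and zero on the other blocks.

The functor $q^R$ forms constant presheaves. Each $J_s$ has a final object, so $q^R$ is fully faithful and preserves compact objects. Therefore $I(J,V)$ lies in $\Esat$, and $I(J,V)\to Z(S,V)$ is the trace map $\tau(q,q^RF)$, where $F$ is the endofunctor of $Z(S,V)$.

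\begin{definition}
Let $\Theta_S:\E\to\Sp$ be the left Kan extension of $(J,V)\mapsto w(V)$ along $I:\Delta^S\times(\Sp^\omega)^S\to\E$.
\end{definition}

\noindent The Kan extension is pointwise, so its values do not depend on the choice of $\E$. The construction is invariant under $\Aut(S)$, which therefore acts on $\Theta_S$. Taking $J_s=[0]$ and $V_s=\Sph$, we get a class $\iota:\Sph\to\Theta_S(Z(S))$.

\begin{proposition}\label{PropTheta}
There are natural equivalences $$\Theta_S(\C,M)\simeq\int^{(x_s)\in\C^S}\bigotimes_{s\in S}M(x_{\sigma s},x_s)\simeq\bigotimes_{O\in S/\Z}\THH(\C,M^{|O|}).$$ Thus $\Theta_S$ is a continuous trace of degree $\leq|S|$. It is localizing if $S$ is an orbit.
\end{proposition}

\begin{proof}
A morphism $I(J,V)\to(\C,M)$ consists of functors $x_s:J_s\to\C$ and, for each $s$, a map $$V_s\to\lim_{(j',j)\in J_{\sigma s}^\op\times J_s}M(x_{\sigma s}(j'),x_s(j))=M(x_{\sigma s}(\max),x_s(0)).$$ Every spectrum is the colimit of the finite spectra mapping to it. So if we take the colimit over $V$ first, we find $$\Theta_S(\C,M)\simeq\colim_{J\in(\Delta^\op)^S}\ \colim_{x\in\prod\Fun(J_s,\C)^\simeq}\ \bigotimes_sM(x_{\sigma s}(\max),x_s(0)).$$ This is the Bousfield--Kan formula for the coend \cite{Hau}. Using \eqref{EqYoneda} to integrate out all but one variable in each orbit gives the second equivalence.

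The coend is the diagonal of a functor of $|S|$ bimodules which preserves colimits in each. This gives continuity and the degree. The operation $M\mapsto M^k$ preserves localization sequences, and it carries $\tau(u,v)$ to $\tau(u,(vu)^{k-1}v)$. So the other claims follow from Lemma \ref{LemTHH}.
\end{proof}

\begin{lemma}\label{LemBasis}
For a $\Z$-set $S'$, there is an equivalence, natural in $c$, $$\Theta_S(S'\otimes c)\simeq\bigoplus_{\varphi\in\Hom_\Z(S,S')}\Theta_S(c).$$ For $c=\one$, the summands are spheres generated by the classes $\varphi_*\iota$, and $\Aut(S)$ permutes them by precomposition. If $|S'|=|S|$, then $D_{S'}\Theta_S$ is the sum over the isomorphisms $\varphi$.
\end{lemma}

\begin{proof}
The coend of a bimodule on a direct sum of categories is the sum of the coends of its diagonal blocks. Apply this to each variable $x_s$ in Proposition \ref{PropTheta}. We get a sum over all functions $\varphi:S\to S'$. The summand is $\Theta_S(c)$ if $\varphi$ is equivariant, and zero otherwise. When $c=\one$, it is generated by the identity morphisms of the generators $x_s$ in the summands $\varphi(s)$, and this is the class $\varphi_*\iota$.

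The summand of $\varphi$ belongs to $D_{S'}$ exactly when $\varphi$ meets every orbit of $S'$, that is, when $\varphi$ is surjective.
\end{proof}

\begin{proposition}\label{PropMaps}
For every trace $T$ on $\E$, $$\Nat(\Theta_S,T)\simeq\Nat\big(w,\,T(Z(S,-))\big),$$ where the right side is formed on $(\Sp^\omega)^S$. In particular, it depends only on the restriction of $T$ to $\Esat$. If $T$ has degree $\leq|S|$, then evaluation at $\iota$ is an $\Aut(S)$-equivariant equivalence $$\Nat(\Theta_S,T)\simeq T\langle S\rangle.$$
\end{proposition}

\begin{proof}
By the universal property of Kan extensions, $\Nat(\Theta_S,T)\simeq\Nat(w,TI)$. Since $T$ inverts $I(J,V)\to Z(S,V)$, both $w$ and $TI$ are pulled back from $(\Sp^\omega)^S$. This pullback is fully faithful because $\Delta$ is weakly contractible. The first claim follows.

Now split $T(Z(S,V))$ into its cross effects in the variables $V_s$. Each summand other than the top one is independent of some $V_s$. It receives no maps from $w$, since $w$ vanishes when $V_s$ is the final object $0$.

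The top summand is exact in each variable by (a), and so is $w$. Evaluation at $(\Sph,\ldots,\Sph)$ identifies such functors with their values. For the top summand this value is $T\langle S\rangle$, by Lemma \ref{LemCycle}. The evaluation is equivariant because $\Aut(S)$ fixes the object $(\Sph,\ldots,\Sph)$.
\end{proof}

\section{Lowering the degree}
\noindent This section shows that the top layer of a trace is detected on permutations. We begin with proper categories.

\begin{proposition}\label{PropProper}
Let $T\in\Tr_n(\E)$, and suppose $T\langle S\rangle=0$ whenever $|S|=n$. Then $\crs_nT(\C;-)=0$ for every proper $\C$ in the domain of $T$.
\end{proposition}

\begin{proof}
Write $G=\crs_nT$. It is exact in each variable.

First let $\C=(\Sp^\omega)^n$, and suppose $F_i$ is an endofunctor with values in the $i$th summand. We claim $G(\C;F_1,\ldots,F_n)=0$. By exactness, we may assume $F_i$ is the matrix unit from the summand $f(i)$ to the summand $i$, for some function $f$. We picture this as a graph with one edge $f(i)\to i$ for each vertex $i$.

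If $f$ is bijective, the graph is a union of cycles, and it defines a $\Z$-set $S$ with $n$ elements. Then the cross effect is $T\langle S\rangle=0$ by Lemma \ref{LemCycle}. Otherwise, no edge leaves some vertex $j$. By \eqref{EqSink}, we may delete the $j$th summand from every vertex of the cube defining $G$. This replaces $F_j$ by zero, so the cross effect vanishes.

Next let $\C$ be proper and let $F_i=x_i\otimes\map(y_i,-)$. Define $u:(\Sp^\omega)^n\to\C$ to send the $i$th generator to $x_i$. Define $v_i:\C\to(\Sp^\omega)^n$ to be $\map(y_i,-)$, placed in the $i$th summand. Properness is what makes $v_i$ a functor to finite spectra. We have $F_i=uv_i$, and the trace maps $\tau(u,\bigoplus_{i\in U}v_i)$ form a map of cubes. Therefore $$G(\C;F_1,\ldots,F_n)\simeq G((\Sp^\omega)^n;v_1u,\ldots,v_nu)=0.$$ By exactness, $G(\C;-)$ vanishes on all compact bimodules. Every bimodule is a filtered colimit of compact ones, and these are endofunctors. Continuity finishes the proof.
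\end{proof}

\noindent Call an exact functor $\pi:\B\to\C$ a \emph{quotient} if it induces $\B/\ker(\pi)\simeq\C$. Quotients are closed under composition, by the Thomason--Neeman localization theorem \cite{Nee}.

\begin{lemma}\label{LemRes}
Let $F_1,\ldots,F_n$ be exact endofunctors of $\C$. There are a proper category $\B$, a quotient $\pi:\B\to\C$, and exact endofunctors $\widetilde F_i$ of $\B$ with $\pi\widetilde F_i\simeq F_i\pi$.
\end{lemma}

\begin{proof}
Represent $\C$ by a quasicategory and the $F_i$ by maps of simplicial sets. Let $J$ be the category of simplices of $\C$. It is an ordinary category with finite Hom sets, so $\B=\Sp[J]$ is proper. Each $F_i$ acts on $J$, and hence induces an endofunctor $\widetilde F_i$ of $\B$.

The last vertex map $J\to\C$ commutes with the $F_i$. By Joyal's delocalization theorem, it exhibits $\C$ as the localization of $J$ at a set $W$ of morphisms (\cite{Cis} 7.3.15). Let $\pi$ be the induced functor $$\Sp[J]\to\Sp[\C]\to\C.$$ By the universal property of $\Sp[-]$, the first functor is the quotient by the cofibers of the morphisms in $W$. The second is the quotient by the object represented by $0$ and the total cofibers of the pushout squares of $\C$. Thus $\pi$ is a quotient.
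\end{proof}

\begin{proposition}\label{PropLower}
Let $T\in\Tr_n(\E)$, and suppose $T\langle S\rangle=0$ whenever $|S|=n$. If $\E=\Esat$, or if $T$ is localizing, then $T$ has degree $\leq n-1$.
\end{proposition}

\begin{proof}
By (b), we must show $\crs_nT=0$. For $\Esat$ this is Proposition \ref{PropProper}.

For $\Efun$, choose $\pi:\B\to\C$ as in Lemma \ref{LemRes}. Its kernel $\A$ is preserved by the $\widetilde F_i$, and it is proper because it is a full subcategory of $\B$. Localization gives a cofiber sequence $$\crs_nT(\A;\widetilde F_\bullet)\to\crs_nT(\B;\widetilde F_\bullet)\to\crs_nT(\C;F_\bullet).$$ The first two terms vanish by Proposition \ref{PropProper}.

For $\Ebi$, choose any quotient $\pi$ from a proper category, and lift $M_i$ to $\pi^RM_i\pi$. This bimodule kills $\Ind(\ker\pi)$ and descends to $M_i$, so the same argument applies.
\end{proof}

\noindent For $T\in\Tr_n(\E)$, Proposition \ref{PropMaps} provides an evaluation map
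\begin{equation}\label{EqEval}
\bigoplus_{|S|=n}\big(T\langle S\rangle\otimes\Theta_S\big)_{h\Aut(S)}\to T,
\end{equation}
where the sum is over isomorphism classes of $\Z$-sets.

\begin{proposition}\label{PropLayer}
The map \eqref{EqEval} induces an equivalence on $\langle S'\rangle$ whenever $|S'|=n$. If $\E=\Esat$, its cofiber lies in $\Tr_{n-1}(\Esat)$. If $T$ is localizing, only $S=\Z/n$ contributes, and the cofiber lies in $\Loc_{n-1}(\E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemBasis}, $\Theta_S\langle S'\rangle$ vanishes unless $S\cong S'$, and $\Theta_S\langle S\rangle$ is the free $\Aut(S)$-spectrum on $\iota$. So applying $\langle S\rangle$ to \eqref{EqEval} gives the evaluation $\Nat(\Theta_S,T)\to T\langle S\rangle$, which is an equivalence. If $T$ is localizing, then $T\langle S\rangle=0$ unless $S$ is an orbit, so the source is localizing too. Now apply Proposition \ref{PropLower} to the cofiber.
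\end{proof}

\begin{theorem}\label{ThmLinear}
Let $T$ be a continuous trace on $\Efun$ which is exact in the endofunctor. The canonical map $T(\one)\otimes\THH\to T$ is an equivalence on every pair $(\C,F)$ with $\C$ proper. It is an equivalence everywhere if and only if $T$ is localizing.
\end{theorem}

\begin{proof}
The map is \eqref{EqEval} for $n=1$, and its cofiber vanishes at $\one$. So the cofiber vanishes on proper categories by Proposition \ref{PropProper}. If $T$ is localizing, the cofiber lies in $\Loc_0(\Efun)=0$. The converse is Lemma \ref{LemTHH}.
\end{proof}

\begin{example}\label{ExNonloc}
Let $\C'\subseteq\C$ consist of the objects on which $2$ acts invertibly. Every exact functor preserves these objects, so $T(\C,F)=\THH(\C',F)$ is a continuous trace on $\Efun$, exact in $F$.

For $\C=\Sp^\omega$, the mapping spectra of $\C'$ are torsion, so $T(\one)\otimes\mathbb{Q}=0$. But $T(\Perf\mathbb{Q},\id)=\mathbb{Q}$. Hence $T$ is not a multiple of THH, and it is not localizing.

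Continuity cannot be dropped either. The $p$-completion of THH is a localizing trace which vanishes on $(\Perf\mathbb{Q},\id)$, while $\Sph^\wedge_p\otimes\THH(\mathbb{Q})\neq0$.
\end{example}

\section{Functors on spans}
\noindent The category $\Span$ of finite $\Z$-sets and spans is semiadditive, with disjoint union as its direct sum \cite{Bar}.

Spans of finite sets form the free semiadditive category on one object \cite{Har}. So there is a unique sum-preserving functor from spans of finite sets to small idempotent complete stable categories which sends the point to $\Sp^\omega$. Passing to objects with an action of $\Z$ makes $S\mapsto Z(S)$ a functor $$Z:\Span\to\Esat.$$ As $Z$ comes from a sum-preserving functor, $Z(S\times-)\simeq S\otimes Z(-)$, compatibly with the decomposition of $S$ into orbits. We write $RT=T\circ Z$.

For $Q:\Span\to\X$, define $D_SQ$ and $Q\langle S\rangle$ as in Section 3, with $S\times-$ in place of $S\otimes-$. Then $RD_S\simeq D_SR$. A span from $S\times A$ to $B$ is the same as a span from $A$ to $S\times B$. So $S\times-$ is adjoint to itself, and Lemma \ref{LemAdj} holds here with the same proof.

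\begin{definition}
Let $\Poly_n(\X)$ be the category of functors $Q:\Span\to\X$ such that $Q(\emptyset)=0$ and $Q\langle S\rangle=0$ for $|S|>n$. Let $\Mack_n(\X)$ be the full subcategory of those which preserve direct sums.
\end{definition}

\noindent These are the categories of the introduction. By Lemma \ref{LemCycle}, $R$ sends $\Tr_n(\E)$ to $\Poly_n(\X)$ and $\Loc_n(\E)$ to $\Mack_n(\X)$.

The splitting into cross effects gives
\begin{equation}\label{EqSplit}
\crs_kQ(S_1,\ldots,S_k)\simeq\bigoplus_{S'}Q\langle S'\rangle,
\end{equation}
where $S'$ runs over the $\Z$-subsets of $S_1\amalg\cdots\amalg S_k$ which meet every $S_i$. In particular $\Poly_0(\X)=0$.

Let $h_S:\Span\to\Sp$ be the Mackey functor corepresented by $S$, so that $\Nat(h_S,Q)\simeq Q(S)$ for every Mackey functor $Q$. The spectrum $h_S(S')$ is the group completion of the groupoid of $\Z$-sets over $S\times S'$. This groupoid is the free $\mathbb{E}_\infty$-monoid on its orbits. Hence the Barratt--Priddy--Quillen theorem gives
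\begin{equation}\label{EqBPQ}
h_S(S')\simeq\bigoplus_{m\geq1}\Sigma^\infty_+\Hom_\Z(\Z/m,S\times S')_{hC_m},
\end{equation}
naturally for maps of $\Z$-sets in $S'$.

Let $L_nh_S$ be the cofiber of $\colim_Oh_S(O\times-)\to h_S$, where $O$ runs over the category of orbits with more than $n$ elements. This is the usual isotropy separation sequence.

\begin{lemma}\label{LemMack}
The Mackey functor $L_nh_S$ has the following properties.
\begin{enumerate}
\item $L_nh_S(S')$ is the sum of the terms with $m\leq n$ in \eqref{EqBPQ}. In particular, $L_nh_S\in\Mack_n(\Sp)$.
\item $\Nat(L_nh_S,Q)\simeq Q(S)$ for $Q\in\Mack_n(\X)$.
\item The class $\iota$ induces an equivalence $L_nh_{\Z/n}\simeq R\Theta_{\Z/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $S'$ by $O\times S'$ in \eqref{EqBPQ} introduces a factor $\Hom_\Z(\Z/m,O)$. If $m\leq n$, this factor is empty. If $m>n$, it is a corepresentable functor of $O$, so its colimit is contractible. This proves (1).

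For (2), note that $\Nat(h_S(O\times-),Q)\simeq Q(O\times S)$. This vanishes because every orbit of $O\times S$ has more than $n$ elements.

By (2), $\iota$ defines the map in (3). Only $m=n$ contributes to $L_nh_{\Z/n}(S')$, which is therefore a sum of spheres indexed by the maps $\varphi:\Z/n\to S'$. The generator $\varphi$ is sent to $\varphi_*\iota$, and these classes form a basis by Lemma \ref{LemBasis}.
\end{proof}

\noindent We can now prove the counterpart of Proposition \ref{PropMaps}.

\begin{proposition}\label{PropSpan}
If $|S|=n$ and $Q\in\Poly_n(\X)$, then evaluation at $\iota$ is an equivalence $\Nat(R\Theta_S,Q)\simeq Q\langle S\rangle$.
\end{proposition}

\begin{proof}
Let $O_1,\ldots,O_k$ be the orbits of $S$, with $n_i=|O_i|$. For $\Z$-sets $S_1,\ldots,S_k$, let $H(S_1,\ldots,S_k)$ be the external tensor product of the functors $L_{n_i}h_{S_i}$. It is a functor on $\Span^k$. By Proposition \ref{PropTheta} and Lemma \ref{LemMack}(3), $R\Theta_S$ is the diagonal of $H(O_1,\ldots,O_k)$.

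Disjoint union is left adjoint to the diagonal $\Span\to\Span^k$. Also, $H(O_\bullet)$ vanishes when any of its variables is empty. So, with $N=\crs_kQ$, $$\Nat(R\Theta_S,Q)\simeq\Nat(H(O_\bullet),Q\circ\amalg)\simeq\Nat(H(O_\bullet),N).$$ Evaluation at the identity spans is a map $$\mathrm{ev}(S_\bullet):\Nat(H(S_\bullet),N)\to N(S_\bullet),$$ natural in the $S_i\in\Span$. We must show that $\mathrm{ev}(O_\bullet)$ is an equivalence. The diagonal makes $O_i$ a direct summand of $O_i\times O_i$, so it is enough to treat $\mathrm{ev}(O_\bullet\times O_\bullet)$.

We have $L_{n_i}h_{O_i\times O_i}\simeq L_{n_i}h_{O_i}(O_i\times-)$. By self-adjointness, $\mathrm{ev}(O_\bullet\times O_\bullet)$ is therefore the evaluation map $$\Nat(H(O_\bullet),N')\to N'(O_\bullet),\qquad N'(S_1,\ldots,S_k)=N(O_1\times S_1,\ldots,O_k\times S_k).$$ Expand $N'$ by \eqref{EqSplit}. Every orbit of $O_i\times S_i$ has at least $n_i$ elements, and $\sum n_i=n$. So a subset $S'$ contributes only if it consists of exactly one orbit, of size $n_i$, from each $O_i\times S_i$.

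It follows that $N'$ preserves direct sums in each variable, and that it vanishes when $S_i$ is an orbit with more than $n_i$ elements. Thus $N'$ lies in $\Mack_{n_i}(\X)$ as a functor of its $i$th variable. Now apply Lemma \ref{LemMack}(2), one variable at a time.
\end{proof}

\section{The classification}
\noindent We have shown that maps out of $\Theta_S$ and out of $R\Theta_S$ agree. To compare the ways in which the layers are glued together, we also need to consider maps into them.

\begin{lemma}\label{LemVanish}
Let $T\in\Tr_{n-1}(\Esat)$, let $|S|=n$, and let $X\in\X$. Then $$\map(T,X\otimes\Theta_S)=0\quad\text{and}\quad\map(RT,X\otimes R\Theta_S)=0.$$
\end{lemma}

\begin{proof}
By Lemma \ref{LemBasis}, $X\otimes\Theta_S$ is a retract of $D_S(X\otimes\Theta_S)$. By Lemma \ref{LemCycle}, $D_ST=0$. So Lemma \ref{LemAdj} gives the first claim. Since $R$ commutes with $D_S$, the same argument on $\Span$ gives the second.
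\end{proof}

\begin{theorem}\label{ThmSat}
The functor $R:\Tr_n(\Esat)\to\Poly_n(\X)$ is an equivalence.
\end{theorem}

\begin{proof}
We induct on $n$. For $n=0$ both sides are zero. Abbreviate $\Tr_n=\Tr_n(\Esat)$, and note that $R$ preserves limits and colimits. Call a pair $(T,T')$ of objects of $\Tr_n$ \emph{good} if $$\map(T,T')\to\map(RT,RT')$$ is an equivalence. Goodness is preserved by colimits in $T$, by limits in $T'$, and by extensions in either variable. Below, $S$ has $n$ elements.

\emph{Step 1.} The pair $(X\otimes\Theta_S,T')$ is good for every $T'\in\Tr_n$. Indeed, by Propositions \ref{PropMaps} and \ref{PropSpan}, evaluation at $\iota$ identifies both sides with $\map(X,T'\langle S\rangle)$.

\emph{Step 2.} Let $T\in\Tr_{n-1}$. We show that $(T,T')$ is good for every $T'\in\Tr_n$. If $T'\in\Tr_{n-1}$, this is the inductive hypothesis. By Proposition \ref{PropLayer}, it remains to treat $T'=(X\otimes\Theta_S)_{hG}$, where $G=\Aut(S)$ acts on $X$. Consider the norm sequence $$(X\otimes\Theta_S)_{hG}\to(X\otimes\Theta_S)^{hG}\to(X\otimes\Theta_S)^{tG}$$ in $\Tr_n$. The middle term forms a good pair with $T$, by Lemma \ref{LemVanish}.

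For $|S'|=n$, the $G$-spectrum $\Theta_S\langle S'\rangle$ is zero or free of rank one, by Lemma \ref{LemBasis}. So the Tate construction on the right vanishes after applying $\langle S'\rangle$. It therefore lies in $\Tr_{n-1}$ by Proposition \ref{PropLower}, and it too forms a good pair with $T$. Hence so does the left term.

\emph{Step 3.} By Proposition \ref{PropLayer}, every object of $\Tr_n$ is an extension of an object of $\Tr_{n-1}$ by a colimit of objects $X\otimes\Theta_S$. So Steps 1 and 2 show that $R$ is fully faithful.

\emph{Step 4.} Let $Q\in\Poly_n(\X)$. Proposition \ref{PropSpan} provides an evaluation map
\begin{equation}\label{EqEvalQ}
\bigoplus_{|S|=n}\big(Q\langle S\rangle\otimes R\Theta_S\big)_{h\Aut(S)}\to Q.
\end{equation}
As in Proposition \ref{PropLayer}, it is an equivalence on each $\langle S'\rangle$ with $|S'|=n$. So its cofiber lies in $\Poly_{n-1}(\X)$, which is in the image of $R$ by induction. Its source is also in the image of $R$. The image of a fully faithful exact functor is closed under extensions, so it contains $Q$.
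\end{proof}

\begin{theorem}\label{ThmLoc}
Let $\E$ be any of $\Esat$, $\Efun$, and $\Ebi$. Then $$R:\Loc_n(\E)\to\Mack_n(\X)$$ is an equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{PropLayer} and induction, $\Loc_n(\E)$ is generated under colimits and extensions by the objects $X\otimes\Theta_{\Z/k}$ with $k\leq n$. Restriction to $\Esat$ preserves colimits. By the first part of Proposition \ref{PropMaps}, it also preserves the spectrum of maps from such a generator to any trace. So restriction is fully faithful on $\Loc_n(\E)$. By Theorem \ref{ThmSat}, so is $R$.

If $Q\in\Mack_n(\X)$, then only $S=\Z/n$ contributes to \eqref{EqEvalQ}. The source of that map is then the restriction of an object of $\Loc_n(\E)$, and its cofiber lies in $\Mack_{n-1}(\X)$. Essential surjectivity follows by induction.
\end{proof}

\noindent In particular, a continuous localizing trace of degree $\leq n$ on saturated categories extends uniquely to such a trace on all endofunctors, and then to all bimodules.

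The category of spectral Mackey functors is the free presentable stable category on the semiadditive category $\Span^\op\simeq\Span$. Its localization $\Sp^\Z_{\leq n}=\Mack_n(\Sp)$ kills the orbits with more than $n$ elements. Hence restriction along $S\mapsto L_nh_S$ is an equivalence
\begin{equation}\label{EqFree}
\Fun^L(\Sp^\Z_{\leq n},\X)\simeq\Mack_n(\X),
\end{equation}
where $\Fun^L$ denotes colimit-preserving functors. For $k\leq n$, the \emph{geometric fixed point} functor $\Phi^k$ is the one corresponding to $L_kh_{\Z/k}$, whose value at $S$ is $\Sigma^\infty_+S^{k\Z}$.

\begin{corollary}\label{CorUniv}
There is a continuous localizing trace $\mathbf{THH}:\E\to\Sp^\Z_{\leq n}$ of degree $\leq n$ such that, for every $\X$, composition with it is an equivalence $$\Fun^L(\Sp^\Z_{\leq n},\X)\simeq\Loc_n(\E).$$ It satisfies $\Phi^k\mathbf{THH}(\C,M)\simeq\THH(\C,M^k)$ for $k\leq n$.
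\end{corollary}

\begin{proof}
Apply Theorem \ref{ThmLoc} with target $\Sp^\Z_{\leq n}$, and let $\mathbf{THH}$ correspond to the Mackey functor $S\mapsto L_nh_S$. Composition with $\mathbf{THH}$, followed by $R$, is the equivalence \eqref{EqFree}. This proves the first claim. The traces $\Phi^k\mathbf{THH}$ and $\Theta_{\Z/k}$ have the same restriction to $\Span$ by Lemma \ref{LemMack}(3), so they are equivalent.
\end{proof}

\noindent For $n=1$, Lemma \ref{LemMack} shows that $\Sp^\Z_{\leq1}$ has a compact generator with endomorphisms $\Sph$. So it is $\Sp$, and $\mathbf{THH}=\THH$. For $n=2$, the same lemma identifies the maps between the two generators with those in the Burnside category of $C_2$. So $\Sp^\Z_{\leq2}$ is the category of genuine $C_2$-spectra, by \cite{GM}.

\section{Calculations}
\noindent Berman \cite{Ber} describes the cyclic bar construction in terms of Eulerian tours on graphs. The same tours govern all localizing traces.

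\begin{corollary}
Let $T\in\Loc_n(\E)$ and $X=T(Z(\Z/n))$. Then $$\crs_nT(\C;M_1,\ldots,M_n)\simeq\bigoplus X\otimes\THH(\C,M_{i_n}\cdots M_{i_1}),$$ where the sum is over the Eulerian tours $(i_1,\ldots,i_n)$ of the graph with one vertex and $n$ loops.
\end{corollary}

\begin{proof}
By Proposition \ref{PropLayer}, we may replace $T$ by $(X\otimes\Theta_{\Z/n})_{hC_n}$. By Proposition \ref{PropTheta}, $\crs_n\Theta_{\Z/n}$ is a sum over the bijections $\Z/n\to\{1,\ldots,n\}$. The group $C_n$ permutes these freely, and its orbits are the Eulerian tours.
\end{proof}

\noindent Take $\X=\Sp$, and let $\TR_n\in\Loc_n(\E)$ be the trace corresponding to $L_nh_\ast$, where $\ast$ is the one-point $\Z$-set. The name is suggested by the layers below, which are those found in \cite{LM}. We do not compare it with the model used there.

\begin{corollary}
For $T\in\Loc_n(\E)$, we have $\map(\TR_n,T)\simeq T(\one)$. There are natural cofiber sequences $$\THH(\C,M^n)_{hC_n}\to\TR_n(\C,M)\to\TR_{n-1}(\C,M).$$ The endomorphism spectrum of $\TR_n$ is $\bigoplus_{k\leq n}\Sigma^\infty_+BC_k$, and its $\pi_0$ is the ring of big Witt vectors of $\Z$ of length $n$.
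\end{corollary}

\begin{proof}
The first claim and the endomorphism spectrum follow from Theorem \ref{ThmLoc} and Lemma \ref{LemMack}. On $\pi_0$ we get the Burnside ring of $\Z$ modulo the orbits with more than $n$ elements. This is the stated Witt ring by \cite{DS}.

By Lemma \ref{LemMack}(1), $\TR_n(Z(\Z/n))$ is the suspension spectrum of a contractible groupoid. So it is $\Sph$ with trivial action, and \eqref{EqEval} is a map $(\Theta_{\Z/n})_{hC_n}\to\TR_n$. By Proposition \ref{PropMaps}, its source has no maps to objects of $\Loc_{n-1}(\E)$. Its cofiber therefore corepresents evaluation at $\one$ on $\Loc_{n-1}(\E)$, and so is $\TR_{n-1}$.
\end{proof}

\begin{corollary}\label{CorTaylor}
Let $T$ be any continuous localizing trace, and let $P_nT$ be its $n$-excisive approximation in the variable $M$. Then $P_nT\simeq\Lambda\circ\mathbf{THH}$ for a unique colimit-preserving functor $\Lambda:\Sp^\Z_{\leq n}\to\X$.
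\end{corollary}

\begin{proof}
The functor $P_nT$ is a sequential colimit of finite limits of the functors $(\C,M)\mapsto T(\C,V\otimes M)$, for finite spectra $V$ (\cite{HA} 6.1.1). Each of these is a continuous localizing trace. So $P_nT\in\Loc_n(\E)$, and Corollary \ref{CorUniv} applies.
\end{proof}

\begin{example}\label{ExNK}
Let $\C[M]$ be the category of compact modules over the free monad $\bigoplus_{k\geq0}M^k$ on $\Ind(\C)$. Exact functors $\C[M]\to\D$ are the same as morphisms $(\C,M)\to(\D,\id)$, and the mapping spectra between generators are $\bigoplus_k\map(x,M^ky)$. These two facts show that $\C[M]$ preserves filtered colimits and takes localization sequences to Verdier sequences.

Let $E$ be a localizing invariant of stable categories which preserves filtered colimits. By Lemma \ref{LemAuto}, the cofiber $T_E(\C,M)$ of $E(\C)\to E(\C[M])$ is a continuous localizing trace. So Corollary \ref{CorTaylor} applies to it.

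Now take $E=K(-\otimes\Perf\mathbb{F}_p)$, with $K$ nonconnective K-theory. Then $T_E$ vanishes on every $Z(S)$, because the twisted polynomial ring $\mathbb{F}_p^S[t;\sigma]$ has the same K-theory as the regular ring $\mathbb{F}_p^S$ (\cite{Qui} Section 6). On the other hand, for the trivial square-zero extension $\Sph\oplus\Sph$, $$T_E(\Perf(\Sph\oplus\Sph),\id)\simeq NK(\mathbb{F}_p[\epsilon]/\epsilon^2),$$ and the unit $1+\epsilon t$ gives a nonzero class in $\pi_1$. Hence the bound on the degree in Theorem \ref{ThmLoc} cannot be removed.
\end{example}

\end{document}
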